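\documentclass[twocolumn,aps,prl]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Reaching the Maximum Bell Violation Beyond the
Greenberger-Horne-Zeilinger State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two postselected qubits of a Greenberger-Horne-Zeilinger state can
violate a Bell inequality up to its algebraic maximum. It is shown that
the pure three-qubit states which reach such a maximum exactly, with
finitely many spin measurements, form a set of dimension three, up to
local unitaries. This set is dense in an explicit four-dimensional region
and comes arbitrarily close to the $W$ state. For the one-parameter
family joining the Greenberger-Horne-Zeilinger state to a Bell pair, the
problem is solved completely: the maximum is reached if and only if $4$
divided by the three-tangle is an algebraic integer.
\end{abstract}

\maketitle

Bell's theorem \cite{Bell} is usually tested with the
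Clauser-Horne-Shimony-Holt (CHSH) combination of correlations
\cite{CHSH}. Local realism bounds it by $2$, two-particle quantum states
by $2\sqrt2$ \cite{Cirelson}, and the positivity of probabilities by $4$.
Cabello \cite{Cabello} showed that two suitably postselected qubits of a
Greenberger-Horne-Zeilinger (GHZ) state \cite{GHZ} give the value $4$,
and a violation beyond $2\sqrt2$ was later observed \cite{Chen}. For the
$W$ state he obtained values near $3$ \cite{CabelloW}. A natural question
is which three-qubit states reach the maximum. Two qubits never do
\cite{BMT}. Abramsky {\em et al.} \cite{Abramsky} excluded all but a
four-parameter family of states, and found an infinite sequence of
examples on one line in that family, the so-called interpolant states.
De Silva, Jana, and Yin \cite{dSJY1,dSJY2} classified the examples on
this line that use two settings on the third qubit. They also gave
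examples with three and four settings, and one example off the line. Here
it is shown that there are three-parameter continua of examples, that
they are dense wherever examples can exist, and that the interpolant line
can be classified with no restriction on the number of settings.

Postselection can open loopholes \cite{Berry,Hoban}, so let us state the
problem in terms of threefold coincidences. Each observer has finitely
many spin (that is, projective) measurements. An {\em event} is a triple
of results for a triple of settings. Let $\cal F$ be a set of events such
that every assignment of predefined values makes at least one of them
occur. Then any local-realistic theory satisfies \cite{AH}
\begin{equation}
{\cal B}=4-2\sum_{e\in{\cal F}}P(e)\le 2,
\label{Bell}
\end{equation}
while positivity gives only ${\cal B}\le4$. If $\cal F$ consists of the
events contradicting the four perfect correlations used in
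Ref.~\cite{Cabello}, then $\cal B$ is Mermin's combination \cite{Mermin},
the three-qubit form of the postselected CHSH combination. We call a
state {\em maximal} if it gives ${\cal B}=4$ for some $\cal F$. This
property is also called strong nonlocality, or the existence of a
GHZ-type paradox.

Abramsky {\em et al.} proved that every maximal pure three-qubit state
has the form
\begin{equation}
|\Psi\rangle\propto|v_1v_2v_3\rangle-|w_1w_2w_3\rangle ,
\label{state}
\end{equation}
where $v_j$ and $w_j$ are linearly independent unit vectors
\cite{Abramsky}. Phases can be chosen so that the overlaps
$p_j=\langle w_j|v_j\rangle$ are
\begin{equation}
p_1=t_1e^{i\Phi},\quad p_2=t_2,\quad p_3=t_3,\quad 0\le t_j<1 .
\end{equation}
These four parameters fix the state up to local unitaries. When all
$t_j>0$, the state fixes them up to the sign of $\Phi$, because the
decomposition (\ref{state}) is unique \cite{DVC}. The interpolant states
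have $t_1=t_2=0$ and $t_3=t$. Their three-tangle \cite{CKW} is $1-t^2$,
and $t=0$ is the GHZ state. Define
\begin{equation}
Q=t_1^2+t_2^2+t_3^2-2t_1t_2t_3\cos\Phi .
\end{equation}
We shall prove the following.

(i) {\em No state with $Q\ge1$ is maximal.}

(ii) {\em Every nonempty open subset of the region $Q<1$ contains a
three-dimensional analytic hypersurface made entirely of maximal states.}

(iii) {\em The maximal states lie in a countable union of analytic sets
of dimension at most three. In particular, they have measure zero in the
four parameters.}

(iv) {\em An interpolant state is maximal if and only if $4/(1-t^2)$ is
an algebraic integer.}

Statements (ii) and (iv) supply the new maximal states, and (i) and (iii)
show that (ii) is optimal. The case $\Phi=\pi$, $Q>1$ of (i) is in
Ref.~\cite{Abramsky}.

Let us first translate the problem into plane geometry. To an outcome
$|e\rangle$ on qubit $j$ attach the number
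$z=\langle e|v_j\rangle/\langle e|w_j\rangle$, possibly infinite. Since
$v_j$ and $w_j$ have equal norms, either both outcomes of a measurement
have $|z|=1$, or one of them has $|z|>1$. In the second case we assign
that outcome as the predefined value. An event containing it, and
otherwise only outcomes with $|z|\ge1$, has nonzero amplitude, because the
first term of (\ref{state}) dominates. As found in Ref.~\cite{Abramsky},
therefore, only measurements of the first kind matter. Their two outcomes
satisfy
\begin{equation}
p_j=|\langle e|w_j\rangle|^2z+|\langle e'|w_j\rangle|^2z' .
\end{equation}
Thus $z$ and $z'$ are the ends of a chord of the unit circle through
$p_j$, that is,
\begin{equation}
z'=\sigma_j(z)=\frac{p_j-z}{1-\bar p_jz}.
\label{sigma}
\end{equation}
Every such chord arises from a measurement, and an event is impossible
exactly when $z_1z_2z_3=1$.

A {\em consistent choice} is a triple of subsets $S_1,S_2,S_3$ of the
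circle such that $S_j$ contains exactly one end of each chord through
$p_j$, and $z_1z_2z_3\ne1$ whenever $z_j\in S_j$ for all $j$. The space
of all choices is a product of two-point sets, hence compact, and each
impossible event excludes an open subset of it. If all choices are
excluded, finitely many events suffice to exclude them. Therefore, {\em a
state is maximal if and only if it has no consistent choice.}

Now let us postselect on the third qubit. We use a chain of conditional
implications, as in Refs.~\cite{Abramsky,dSJY2}. Suppose that
$z=e^{i\alpha}$ and $z'=e^{i\alpha'}$ both belong to $S_3$, and write
$R_z(x)=1/(zx)$. If $x\in S_1$, then $R_zx\notin S_2$, so
$\sigma_2R_zx\in S_2$, so $R_{z'}\sigma_2R_zx\notin S_1$. Hence the map
\begin{equation}
E=\sigma_1R_{z'}\sigma_2R_z
\label{E}
\end{equation}
sends $S_1$ into itself. It is a M\"obius automorphism of the unit disk.
The maps $\sigma_j$ and $R_z$ have matrices
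\[
\begin{pmatrix}-1&p_j\\-\bar p_j&1\end{pmatrix},\qquad
\begin{pmatrix}0&e^{-i\alpha/2}\\e^{i\alpha/2}&0\end{pmatrix}.
\]
Put $c_j=(1-t_j^2)^{1/2}$ and $r=t_1t_2$. The matrix of $E$ has
determinant $c_1^2c_2^2$ and trace $-2c_1c_2\tau$, where
\begin{gather}
\tau(\alpha,\alpha')=\frac{\cos\delta-r\cos\chi}{c_1c_2},
\label{tau}\\
\delta=\frac{\alpha-\alpha'}2,\qquad
\chi=\Phi+\frac{\alpha+\alpha'}2 .\nonumber
\end{gather}
If $|\tau|\ge1$, then $E$ has a fixed point on the circle. If
$\tau=\cos\vartheta$ with $0<\vartheta<\pi$, then $E$ is conjugate to a
rotation by $\pm2\vartheta$. Consider the set
\begin{equation}
D=\{\cos(\pi l/2k):\ k\ge1,\ l\mbox{ odd},\ 0<l<2k\},
\end{equation}
which is symmetric and dense in $(-1,1)$. We claim that in a consistent
choice
\begin{equation}
e^{i\alpha},e^{i\alpha'}\in S_3\ \Longrightarrow\
\tau(\alpha,\alpha')\notin D .
\label{chain}
\end{equation}
Indeed, if $\tau=\cos(\pi l/2k)$, then $E^k$ is a half-turn. It has the
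form (\ref{sigma}) with some point $q$ of the disk in place of $p_j$, so
it exchanges the ends of every chord through $q$. Take a chord through
both $q$ and $p_1$. Whichever end lies in $S_1$, the other does too,
which is a contradiction, q.e.d.

This argument uses $4k$ impossible events. They define a chained
inequality \cite{BC} for qubits 1 and 2, in the runs postselected on $z$
or $z'$. For the GHZ state and $z'=\pm iz$ we have $k=2$, and the eight
events are those whose absence makes the CHSH combination equal to $4$.

An explicit continuum of maximal states follows at once. Let $\Phi=0$.
On the third qubit use the chords $\{\pm1\}$ and $\{e^{\pm i\gamma}\}$,
with $\cos\gamma=t_3$. The four pairs of outcomes give
\[
c_1c_2|\tau|=(1-r)\cos\tfrac\gamma2
\quad\mbox{or}\quad(1+r)\sin\tfrac\gamma2 .
\]
Both expressions give $|\tau|=\cos(\pi/6)\in D$ when
\begin{equation}
t_3=\frac{2r}{1+r^2},\qquad
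c_1^2c_2^2=\frac{2(1-r^2)^2}{3(1+r^2)} .
\label{curve}
\end{equation}
For fixed $r=t_1t_2$, the product $c_1^2c_2^2$ takes every value in
$(0,(1-r)^2]$. Hence (\ref{curve}) has a solution for every
$0\le r\le2-\sqrt3$, and all these states are maximal by (\ref{chain}).

Statement (i) can be derived as follows. A chord through $t_3$ has ends
$e^{i(\theta\pm a)}$, with $\cos a=t_3\cos\theta$. For these two points,
\begin{equation}
\tau={\rm Re}\,[(t_3-re^{i\Phi})e^{i\theta}]/(c_1c_2).
\end{equation}
Since $|t_3-re^{i\Phi}|^2-c_1^2c_2^2=Q-1$, we obtain
\begin{equation}
Q<1\iff|\tau|<1\mbox{ on every chord through }t_3 .
\label{Q}
\end{equation}
If $Q\ge1$, there is thus a chord $\{z,z'\}$ for which $E$ fixes a point
$x$ of the circle. The points $z_1=x$, $z_2=R_zx$, $z_3=z$ satisfy
\[
z_1z_2z_3=\sigma_1(z_1)\sigma_2(z_2)\sigma_3(z_3)=1 .
\]
The counterclockwise arcs from $z_j$ to $\sigma_j(z_j)$ therefore have
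total length $2\pi$ or $4\pi$. Exchanging the two triples if necessary,
we may assume that it is $2\pi$. Let $S_j$ be these arcs, with $S_1$
containing only its final endpoint, and $S_2$ and $S_3$ only their
initial ones. Each $S_j$ contains exactly one end of every chord through
$p_j$. Every product of points of $S_1$, $S_2$, and $S_3$ has argument
strictly between $0$ and $2\pi$. The choice is consistent, q.e.d.

To prove (ii), we build a second chain, now on the third qubit. Define
$s$ by $e^{is(\alpha)}=\sigma_3(e^{i\alpha})$ and
$\alpha<s(\alpha)<\alpha+2\pi$. It is analytic in $\alpha$ and $t_3$,
and $s'>0$. Put $G(\alpha,\beta)=\tau(\alpha,s(\beta))$. By
(\ref{chain}), if $G(\alpha,\beta)\in D$, then $e^{i\alpha}\in S_3$
implies $e^{i\beta}\in S_3$. For $m\ge3$, take angles
$\alpha_0,\ldots,\alpha_{2m}$ subject only to
\begin{equation}
\alpha_m=s(\alpha_0),\qquad\alpha_{2m}=\alpha_0+2\pi ,
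\end{equation}
so that $2m-1$ of them are free. Let $G_j=G(\alpha_{j-1},\alpha_j)$ for
$j=1,\ldots,2m$. If all the $G_j$ belong to $D$, then each of
$e^{i\alpha_0}$ and $\sigma_3(e^{i\alpha_0})$ forces the other into
$S_3$, and the state is maximal.

These are $2m$ conditions on $2m-1$ angles, so they should cost just one
parameter of the state. To make this precise, let $J$ be the Jacobian
determinant of $(G_1,\ldots,G_{2m})$ with respect to the free angles and
$t_1$. It is analytic on the connected domain where $0<t_j<1$ and all
angles are real. Let us show that it does not vanish identically. Denote
by $\partial_1$ and $\partial_2$ the derivatives in the two arguments of
$G$. Up to positive factors,
\begin{equation}
\partial_1G\propto r\sin\chi-\sin\delta,\qquad
\partial_2G\propto r\sin\chi+\sin\delta .
\end{equation}
Since $r<1$, neither vanishes identically when one argument is held
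fixed. Fix any state in the domain and choose the angles in three steps.

First, choose $\alpha_1,\alpha_2$ with $\sin\delta=r\sin\chi\neq0$, so
that $\partial_1G_2=0\ne\partial_2G_2$. Second, choose
$\alpha_{m+1},\alpha_{m+2}$ with $\delta=0$ and $\chi=\pi$. Then both
angular derivatives of $G_{m+2}$ vanish, while
$G_{m+2}=(1+t_1t_2)/(c_1c_2)$ has a positive derivative in $t_1$. Third,
every other $G_j$ still has an argument that can be varied, so we can
choose the remaining angles to make all their angular derivatives nonzero.

Suppose that $\sum_j\lambda_j\,dG_j=0$ at this point. For
$j\ne0,m,2m$, the coefficient of $d\alpha_j$ gives
\begin{equation}
\lambda_j\,\partial_2G_j+\lambda_{j+1}\,\partial_1G_{j+1}=0 .
\label{rec}
\end{equation}
The cases $j=1$ and $j=m+1$ give $\lambda_1=\lambda_{m+1}=0$. The cases
$j\ge m+2$ give $\lambda_{m+3}=\cdots=\lambda_{2m}=0$. The coefficient of
$d\alpha_0$ involves only $\lambda_1$, $\lambda_m$, $\lambda_{m+1}$, and
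$\lambda_{2m}$, so it gives $\lambda_m=0$. Then (\ref{rec}) gives
$\lambda_{m-1}=\cdots=\lambda_2=0$. Finally, the coefficient of $dt_1$
gives $\lambda_{m+2}=0$. Thus $J\ne0$ at this point and, by analyticity,
on a dense open set.

Now take any nonempty open set of states with $Q<1$, and a state in it
with all $t_j>0$. By (\ref{Q}) and periodicity,
$\max_\alpha|G(\alpha,\alpha)|<1$. For large $m$, and angles equally
spaced from $\alpha_0$ to $\alpha_m$ and from $\alpha_m$ to
$\alpha_{2m}$, all $|G_j|<1$. After a small perturbation of the angles
and the state, we also have $J\ne0$. Near the perturbed point,
\[
(G_1,\ldots,G_{2m},t_2,t_3,\Phi)
\]
are analytic coordinates. Since $D$ is dense, we can fix all the $G_j$ at
nearby values in $D$. Then $t_1$ becomes an analytic function of
$(t_2,t_3,\Phi)$ on an open set. Its graph lies in the given set of
states and consists of maximal states, q.e.d.

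One consequence concerns the $W$ state, which is not maximal
\cite{Abramsky}. Take $v_j=a|0\rangle+b|1\rangle$ and
$w_j=a|0\rangle-b|1\rangle$, with $a>b>0$. Then
\[
|\Psi\rangle\propto
a^2(|001\rangle+|010\rangle+|100\rangle)+b^2|111\rangle ,
\]
and $Q=3t^2-2t^3<1$, where $t=a^2-b^2$. Letting $b\to0$ and using (ii),
we see that {\em every neighborhood of the $W$ state contains maximal
states.}

For (iii) and (iv) we construct predefined values from valuations, a
device familiar from coloring problems \cite{Monsky,HS,Meyer}. We use the
following standard fact (Corollary 5.22 of Ref.~\cite{AM}). If
$x\in\mathbb C$ is not integral over a subring $A$, there is a valuation
$\|\cdot\|$ on $\mathbb C$ with $\|x\|>1$ and $\|a\|\le1$ for all
$a\in A$. Here $\|xy\|=\|x\|\,\|y\|$ and
$\|x+y\|\le\max(\|x\|,\|y\|)$, with nonzero values in an ordered group.

Statement (iii) can be derived as follows. Suppose that $t_1t_2t_3\ne0$
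and that $e^{i\Phi}$ is transcendental over the field
$\mathbb Q(t_1,t_2,t_3)$. Then there is a valuation with $\|t_j\|=1$ and
$\|e^{i\Phi}\|>1$. Write $z_1=e^{i\Phi}y_1$, $z_2=y_2$, and $z_3=y_3$. By
(\ref{sigma}), the ends of a chord satisfy
\begin{equation}
y+y'=t_j(1+yy').
\label{chord}
\end{equation}
They cannot both have valuation less than $1$, since the right-hand side
would then have valuation $1$. On each chord choose an end with
$\|y\|\ge1$. Then $\|z_1z_2z_3\|>1$, so the choice is consistent. Every
maximal state therefore satisfies a nontrivial polynomial equation in
$t_1$, $t_2$, $t_3$, and $e^{i\Phi}$ with integer coefficients. There are
countably many such equations, q.e.d.

Let us turn to (iv). Now $\sigma_1(x)=\sigma_2(x)=-x$, and (\ref{E})
becomes $E(x)=xz/z'$. It is convenient to allow $-1<t<1$. Changing the
signs of $t$, $S_2$, and $S_3$ preserves consistency. A consistent choice
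exists if and only if, for $t$ or for $-t$,

(H) {\em some subgroup $H$ of the circle, with $-1\notin H$, contains an
end of every chord through $t$.}

To see this, take a consistent choice. Since $\{\pm1\}$ is a chord, after
a change of signs we may assume that $1\in S_3$. Then $S_1$ is invariant
under the group $H$ generated by $S_3$, so $-1\notin H$. Conversely, given
$H$, choose $S_3\subset H$. Let $S_1$ be the union of one coset from each
pair $\{xH,-xH\}$, and let $S_2=\{y:1/y\notin S_1\}$. This choice is
consistent.

Introduce
\begin{equation}
\kappa=\frac{1-t}{1+t},\qquad u(z)=\frac{1-z}{1+z}.
\end{equation}
Changing the sign of $t$ inverts $\kappa$. Since
$\kappa+\kappa^{-1}+2=4/(1-t^2)$, the condition in (iv) says that $\kappa$
is an algebraic unit, that is, that $\kappa$ and $\kappa^{-1}$ are both
algebraic integers. By (\ref{chord}), the ends of a chord satisfy
$uu'=\kappa$, with $\{u,u'\}=\{0,\infty\}$ for the chord $\{\pm1\}$.
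Multiplication on the circle becomes $(u,u')\mapsto(u+u')/(1+uu')$, and
inversion becomes $u\mapsto-u$.

If $\kappa$ is not a unit, there is a valuation with $\|\kappa\|\ne1$,
and we may assume that $\|\kappa\|<1$. The points with $\|u\|<1$ form a
subgroup which omits $-1$ and meets every chord. Thus (H) holds and the
state is not maximal.

Suppose now that $\kappa$ is a unit and that (H) holds. We shall obtain a
contradiction by counting lattice points. Let $O$ be the ring of integers
of the real field $\mathbb Q(\kappa)$, of degree $n$. Put
$M=\mathbb Q(\kappa,i)$ and $\Lambda=O+iO$. Then $\Lambda$ is a subring
of $M$ and a lattice in $V=M\otimes\mathbb R\cong\mathbb C^n$. The
invertible elements of $V$ form a connected group $V^*$. Let $N(g)$ be
the real determinant of multiplication by $g$, and normalize Lebesgue
measure so that $\Lambda$ has covolume $1$. Define the subgroup
\begin{equation}
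\Gamma=\{\xi\in M^*:\ \xi/\bar\xi\in H\}.
\end{equation}
It contains $-1$ and $2$, but not $i$. Since $(1+i)^2=2i$, the cosets
$\Gamma$, $i\Gamma$, and $(1+i)\Gamma$ are distinct.

For $\xi=a+ib$, with $a,b\in O$, we have $u(\xi/\bar\xi)=-ib/a$. The
other end of that chord therefore comes from
\begin{equation}
T\xi=b-i\kappa a .
\end{equation}
By (H), for each nonzero $\xi\in\Lambda$, either $\xi\in\Gamma$ or
$T\xi\in\Gamma$. Because $\kappa$ is a unit, $T$ is an automorphism of
the lattice $\Lambda$, and so it preserves volume in $V$.

To define densities, let Lim be a Banach limit in $\log X$. This is a
positive linear extension of the limit $X\to\infty$ to bounded functions,
unchanged by rescaling $X$. For $A\subset M$, and $\varphi$ continuous
with compact support in $V^*$, put
\begin{equation}
\mu_A(\varphi)={\rm Lim}\ X^{-2n}\!\sum_{\xi\in A\cap\Lambda}
\varphi(\xi/X).
\end{equation}
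This defines a positive measure on $V^*$, finitely additive in $A$. For a
sublattice of index $k$ it is $1/k$ times Lebesgue measure. We shall show
below that each coset $C$ of $\Gamma$ has a constant density $d_C$:
\begin{equation}
\mu_C(\varphi)=d_C\int\varphi .
\label{density}
\end{equation}

Assume (\ref{density}) for the moment, and write $d=d_\Gamma$. The sets
$\Gamma\cap\Lambda$ and $T^{-1}(\Gamma\cap\Lambda)$ cover the nonzero
lattice points. Both have density $d$ on the dense open set
$V^*\cap T^{-1}V^*$, so $d\ge1/2$. On the other hand, multiplication by a
nonzero $\eta\in\Lambda$ maps $\Gamma\cap\Lambda$ into
$\eta\Gamma\cap\Lambda$, so $d_{\eta\Gamma}\ge d/N(\eta)$. Taking
$\eta=1$, $i$, and $1+i$, we obtain
\begin{equation}
1\ge d+d+2^{-n}d>1 ,
\end{equation}
which is the required contradiction.

It remains to prove (\ref{density}). We use the Tur\'an-Kubilius method
of averaging over prime factors, in the spirit of Refs.~\cite{Katai,BR}.
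The one external input is Hecke's equidistribution theorem
\cite{Hecke,Mitsui}, in the following form. For any positive integer $q$,
every nonempty open cone in $V^*$ contains algebraic integers
$\eta\equiv1\pmod q$ of $M$ which generate distinct prime ideals and for
which $\sum1/N(\eta)$ diverges. Taking $q$ to be the index of $\Lambda$
in the ring of integers of $M$ ensures that $\eta\in\Lambda$.

Fix $\varphi\ge0$ with $\int\varphi=1$. For $g\in V^*$, put
$\varphi_g(y)=\varphi(y/g)/N(g)$ and
\[
f(g)=\bigl(\mu_C(\varphi_g)\bigr)_{C\in M^*/\Gamma}.
\]
This vector has $\ell^1$ norm at most $1$. It is continuous in $g$,
because $\|f(g)-f(g')\|_1\le\int|\varphi_g-\varphi_{g'}|$. By the
invariance of Lim, $f(\lambda g)=f(g)$ for real $\lambda>0$.

Take a finite set of primes $\eta$ as above. Let $Z=\sum1/N(\eta)$, and
let $\nu(\xi)$ be the number of them for which $\xi\in\eta\Lambda$. The
sublattice $\eta\Lambda$ has index $N(\eta)$. Two different $\eta$ are
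coprime in $\Lambda$, since every maximal ideal of $\Lambda$ lies under a
prime ideal of the ring of integers. Hence
$\eta\Lambda\cap\eta'\Lambda$ has index $N(\eta)N(\eta')$. It follows
that, in the lattice average with weight $\varphi_g$, the function $\nu$
has mean $Z$ and variance at most $Z$. By the Cauchy-Schwarz inequality,
$|1-\nu/Z|$ has mean at most $Z^{-1/2}$. Moreover, substituting
$\xi=\eta\xi'$ gives
\[
\mu_{C\cap\eta\Lambda}(\varphi_g)=
\mu_{C/\eta}(\varphi_{g/\eta})/N(\eta).
\]
Inserting the weight $\nu/Z$ in each component of $f(g)$, we obtain
\begin{equation}
\Bigl\|f(g)-\sum_\eta\frac{U_\eta f(g/\eta)}{Z\,N(\eta)}\Bigr\|_1
\le Z^{-1/2},
\label{TK}
\end{equation}
where $(U_\eta f)_C=f_{C/\eta}$ is a translation on $M^*/\Gamma$.

Given $g$ and $g'$, choose all the $\eta$ in a narrow cone around $g/g'$,
with $Z$ large. Then $f(g/\eta)$ is uniformly close to $f(g')$. By
(\ref{TK}), $f(g)$ lies in the closed convex hull of the translates of
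$f(g')$, in $\ell^1$ and therefore in $\ell^2$. By symmetry, $f(g)$ and
$f(g')$ have the same $\ell^2$ norm $h$. If $h=0$, they are equal.
Otherwise, the supremum of $\langle f(g),Uf(g')\rangle$ over translations
$U$ is $h^2$. It is attained, because for square-summable vectors only
finitely many of these inner products can exceed $h^2/2$. Hence $f(g)$ is
a translate of $f(g')$.

The continuous map $f$ thus takes only countably many values on the
connected group $V^*$, so it is constant. Since $\varphi$ was arbitrary,
the measure $\mu_C/N$ is invariant under $V^*$. By the uniqueness of Haar
measure, $\mu_C$ is a multiple of Lebesgue measure. This proves
(\ref{density}), and with it (iv), q.e.d.

For example, an interpolant state with rational three-tangle is maximal
exactly when its three-tangle is one of $4/4,4/5,4/6,\ldots$, the first
being the GHZ state. The state for which $1/\kappa$ is the real root of
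$x^5=x+1$ is also maximal, although its parameter cannot be written in
radicals.

Three limitations should be noted. The inequality (\ref{Bell}) depends on
the state and in general has more than two settings per observer. The
proof of (iv) gives no bound on their number. Off the interpolant line,
(i)--(iii) determine the closure and the dimension of the set of maximal
states, but do not decide every individual state.

Finally, exact maximality is an arithmetic property, but the violation
survives imperfections. The quantity $\cal B$ involves only coincidence
probabilities, and a state within trace distance $\epsilon$ of the ideal
one gives ${\cal B}\ge4-2\epsilon|{\cal F}|$. Along the whole curve
(\ref{curve}), $48$ events suffice, with two settings on the third qubit
and at most $24$ on each of the others. There, any state within
$\epsilon=0.01$ of the ideal one gives ${\cal B}>3$, against the
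local-realistic bound $2$.

\end{document}
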